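# Space-Optimal Termination Detection for Distributed Actor Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Plyukhin and Agha proved that terminated actors can be identified from uncoordinated local snapshots, with no assumption on message order. In their protocol, DRL, an actor that holds no references may have to store $\Theta(T)$ facts in an execution of size $T$. We present *reference accounting*, a protocol in which an actor stores one number for itself and one for each reference it currently holds. Liveness holds with certainty. Safety holds with probability $1-\delta$ over an entire, possibly infinite, execution. When $T$ is known, an actor with $d\ge1$ references needs only $O(d\log T+\log(1/\delta))$ bits. We prove that this is optimal for $d\le T^{1-\varepsilon}$ and $\delta\ge 2^{-\sqrt T}$, among protocols that detect termination as locally as DRL and spend no control messages on reference-free traffic. We also prove that the error cannot be removed: a protocol with this locality that never errs needs $\Omega(\sqrt T)$ bits at an actor with no references, however many control messages it sends. The protocol extends to detected message loss and to node failures.

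## 1 Introduction

In the actor model [1], concurrent processes exchange asynchronous messages, spawn new processes, and pass around each other's addresses. A runtime can reclaim an actor once it has *terminated*, meaning that it is idle and can never be woken again. The difficulty is to recognize this without stopping the application.

Plyukhin and Agha [11, 12] solved the problem with *deferred reference listing* (DRL). Actors take snapshots whenever they like, and an aggregator searches these for *finalized* sets. Their main theorems say that finalized sets consist of terminated actors (safety), and that every terminated actor eventually lies in a finalized set (liveness). The later collector CRGC [10, 13] removes the control messages between actors and recovers from faults.

Neither result bounds a snapshot in terms of what the actor currently holds. In DRL, an actor lists incoming references and references it has made for others. In the formal model of CRGC, an actor keeps cumulative counts indexed by pairs of actors. One would like a protocol with three properties:

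1. (*Locality*) A closed set of terminated actors is recognized from its own snapshots, with no further help from other actors.
2. (*Compactness*) An actor stores $O(1)$ words for itself and for each reference it holds.
3. (*Certainty*) A live actor is never reported.

We prove that no protocol has all three. We obtain the first two with an arbitrarily small error probability, and we determine the optimal space.

Our protocol, *reference accounting* (RA), works as follows. Each transfer of an address is given a number, which the sender adds to an account and the receiver subtracts from one. An actor that drops a reference sends the corresponding balance to the target. The aggregator checks whether the accounts on an actor sum to zero. This check remains valid when snapshots are inconsistent, some accounts are missing, and others are counted twice.

The table gives worst-case costs for an actor that holds $d$ references and has held $h$ distinct ones so far.

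| Protocol | Bookkeeping in a snapshot | Control messages between actors |
|---|---|---|
| DRL | $\Theta(T)$ facts, even if $d=0$ | info and release messages |
| RA, eager | $O((d+1)\log(T/\delta))$ bits | one per dropped reference |
| RA, eager, $T$ known | $O((d+1)\log T+\log(1/\delta))$ bits | at most one per reference created |
| CRGC, formal model | up to order $h^2$ counters | none |
| RA, silent | $O((h+1)\log(T/\delta))$ bits | none |

Section 2 fixes terminology and Section 3 reviews earlier work. Section 4 specifies RA, and Section 5 states its key property, the Cancellation Lemma. Section 6 gives safety, liveness and fault recovery. Section 7 gives the lower bounds, and Section 8 lists what remains open. Proofs are in the Appendix.

## 2 Preliminaries

An actor is *busy* or *idle*. It *holds* a finite set of addresses, including its own; the others are its *acquaintances*. A busy actor can spawn actors, send messages, drop addresses and become idle. An idle actor becomes busy by receiving an application message. Messages may be delayed and reordered arbitrarily, but are not duplicated. An internal actor whose address reaches an *external* actor becomes a *receptionist* permanently.

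Addresses are positive integers. A finite execution has *size* at most $T$ if all its addresses are at most $T$, and the number of application-level events (including snapshots) plus the number of addresses carried in messages is at most $T$. Thus addresses and counters fit in *words* of $O(\log T)$ bits. Logarithms are binary.

A *snapshot* is a copy of an actor's status, held addresses and system-level state. A *store* is a set of snapshots, at most one per actor. We write $A\in Q$ if the store $Q$ has a snapshot of $A$. An *aggregator* begins with the empty store and adds snapshots over time, replacing a snapshot only by a later one of the same actor. It may miss any number of snapshots. From each store it *reports* a set of actors.

A *scheduler* chooses the events and the arrivals of snapshots. It may observe everything, including the reports, except the protocol's coins and the contents of system-level data. A protocol has *error* $\delta$ if, for every scheduler, the probability that the aggregator ever reports a non-terminated actor is at most $\delta$. We take $\delta\le1/2$.

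## 3 Related Work

**Global Termination.** Mattern detects global termination by counting messages [6] or by recovering distributed credit [7]. Lai and Yang [5] showed that uncoordinated snapshots can suffice. Storm [16] tracks the completion of a tree of tuples by XOR-ing random identifiers, once on creation and once on acknowledgment. Our random shares take their cancellation idea from Storm. Our token shares adapt the short-circuit technique of concurrent logic programming [14], compressed by polynomial identity testing [15]. Chandy and Misra [3] proved the classical lower bound on control messages.

**Reference Tracking.** Weighted reference counting [2, 17] divides a weight when a reference is copied and returns it when the reference is dropped. RA has this structure, but its weights cannot run out. Indirect reference counting [9] uses small deterministic counters, but a former holder must keep participating until the copies it made are gone. It therefore lacks locality. Neither method collects cycles by itself.

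**Cyclic Garbage.** MAC [4] collects cycles of actors under causal delivery. Marzullo and Sabel [8] detect locally stable properties using a form of vector timestamps. The closest work to ours is DRL [11, 12], from which we take the model, the aggregators, and the form of the safety and liveness statements.

CRGC [10, 13] introduced the recovery architecture used in Section 6.3, in which nodes record the traffic they admit and shun failed peers. Its implementation keeps actors small by streaming increments to a collector, which must process all of them. RA needs only each actor's latest snapshot. CRGC also supports actor monitoring, which we do not treat.

## 4 A Two-Level Semantic Model

As in [11], each application-level event is accompanied by system-level bookkeeping.

### 4.1 Overview

Fix an abelian group $G$; the main case is $G=\mathbb Z$. An actor has an open *account on $B$*, with a value in $G$, for each address $B$ it holds. It may also retain accounts on addresses it has dropped. It has at most one open account on each address. Its account on itself is its *home account*, which is never closed. New accounts start at $0$, and an account opened after an earlier one was closed is a different account.

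A *transfer* $\tau$ has a *target* $B$ and a *share* $z_\tau\in G$. Its *credit* adds $z_\tau$ to an account on $B$. Its *debit*, if it occurs, comes later and subtracts $z_\tau$ from an account on $B$. Credits and debits are called *entries on $B$*. Section 6 explains how shares are chosen.

### 4.2 Initial Configuration

There is one busy internal actor $A_0$. It holds its own address and that of an external actor, with both accounts equal to $0$.

### 4.3 Standard Actor Operations

- **Spawn$(A,B)$.** Busy $A$ creates a busy actor at any fresh address $B$. The new actor holds only itself, and $A$ now holds $B$. A new transfer with target $B$ is credited to $B$'s home account and then debited to $A$'s new account on $B$.
- **Send$(A,C,R)$.** Busy $A$, holding all of $R\cup\{C\}$, sends $C$ a message carrying $R$. We say the message *mentions* the members of $R\cup\{C\}$. For each mentioned $B$, a new transfer with target $B$ is credited to $A$'s account on $B$. Its share travels with the message.
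- **Receive$(C,m)$.** Idle $C$ consumes a message $m$ addressed to it, becomes busy, and holds the addresses carried by $m$. It opens any accounts it lacks and debits each share to its account on that share's target.
- **Drop$(A,B)$.** Busy $A$ ceases to hold $B\ne A$.
- **Idle$(A)$.** Busy $A$ becomes idle.
- **Snapshot$(A)$.** $A$ takes a snapshot, whether busy or idle. Its state does not change.

### 4.4 Release Protocol

- **SendRelease$(A,B)$.** If $A$ has an account on $B$ with value $v$ but does not hold $B$, it closes the account and sends $B$ the control message $\mathtt{release}(v)$.
- **Release$(B,v)$.** $B$ consumes $\mathtt{release}(v)$ and adds $v$ to its home account. Its status is unchanged. This addition is not an entry.

Under the *eager* policy, each Drop is performed together with its SendRelease. Under the *silent* policy, SendRelease is never performed. Any other policy is allowed, provided it does not inspect account values.

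To *bounce* a share $z$ is to debit it to a new, ownerless account that is closed at once. This sends $\mathtt{release}(-z)$ to the target. A receiver $C$ that already holds $B\ne C$ may bounce a share with target $B$ instead of debiting its own account. Only Section 6.2 uses this option.

### 4.5 Composition and Effects

- **Out$(m)$.** A message to an external actor leaves the system. The internal actors it mentions become receptionists, and its shares are never debited. Releases to external actors are discarded.
- **In$(C,R)$.** A message without shares is created for a receptionist $C$. It carries only receptionists and external addresses.
- **Lose$(m)$.** An undelivered application message is found to be lost. It is removed and its shares are bounced.

### 4.6 Garbage

An actor is *terminated* if it is idle and receives no application message in any continuation of the execution. A set $S$ of internal actors is *isolated* if its members are idle non-receptionists, no internal actor outside $S$ holds a member, and no undelivered application message mentions a member.

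**Lemma 1.** *An isolated set stays isolated, and no further entry is made on its members. An actor is terminated if and only if it belongs to an isolated set.*

## 5 Cancellation Lemma

For a store $Q$, let $\Sigma_Q(B)$ be the sum of all accounts on $B$ recorded in $Q$. We call $B$ *balanced* if $\Sigma_Q(B)=0$.

**Definition 2.** A set $S$ of actors is *finalized in $Q$* if, for every $B\in S$:

1. $Q$ has an idle snapshot of $B$;
2. $B$ is balanced;
3. every actor whose snapshot in $Q$ holds $B$ belongs to $S$.

To interpret $\Sigma_Q(B)$, we count how often each entry occurs in it. An entry $e$ in an account $\sigma$ on $B$ has *weight* $w(e)=w_1(e)+w_2(e)$, where

- $w_1(e)=1$ if $Q$ has a snapshot of the owner of $\sigma$, taken after $e$ while $\sigma$ was open;
- $w_2(e)=1$ if $Q$ has a snapshot of $B$, taken after $B$ received the release of $\sigma$.

Each term is $0$ otherwise, and a debit that has not occurred has weight $0$. Let $c_\tau(Q)$ be the weight of $\tau$'s credit minus the weight of its debit. Then $|c_\tau(Q)|\le2$, and expanding each recorded account into its entries gives

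$$\Sigma_Q(B)=\sum_{\tau\text{ with target }B}c_\tau(Q)\,z_\tau. \tag{1}$$

We call $B$ *settled* if every coefficient in (1) is zero. A settled actor is balanced.

**Lemma 3 (Cancellation Lemma).** *Let $Q$ be any store of snapshots taken by time $t$. If $S$ is finalized in $Q$ and all its members are settled, then all its members are terminated at time $t$.*

It remains to choose short shares for which balanced actors are settled. A union bound over stores would not work, since there may be infinitely many. The following observation replaces it.

**Lemma 4.** *Along the successive stores of an aggregator, each coefficient $c_\tau$ changes at most six times.*

## 6 Termination Detection

The aggregator marks each actor in $Q$ that is unbalanced or has a busy snapshot. It then repeatedly marks every actor held in the snapshot of a marked actor, and reports the unmarked actors of $Q$. These form a finalized set. By induction on the marking, no finalized set contains a marked actor. So the aggregator finds the largest finalized set, with a linear number of additions and table operations.

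### 6.1 Safety and Liveness

The $k$-th transfer that $A$ creates, as sender or parent, has *serial number* $\nu=(A+k)^2+k$. Since $\lfloor\sqrt\nu\rfloor=A+k$, serial numbers are distinct. In an execution of size $T$ they lie between $5$ and $5T^2$.

With *random shares*, $G=\mathbb Z$, and the share with serial number $\nu$ is drawn independently and uniformly from $\{1,\dots,\lceil10\nu^3/\delta\rceil\}$. This requires neither shared randomness nor a bound on $T$.

**Theorem 5 (Safety).** *For $\delta>0$ and any policy, RA with random shares has error $\delta$, even over infinite executions. While the execution has size at most $T$, every share, account and release value has $O(\log(T/\delta))$ bits.*

An actor therefore stores $O((d+1)\log(T/\delta))$ bits under the eager policy and $O((h+1)\log(T/\delta))$ bits under the silent policy.

Say that $Q$ is *current for $S$* if, for each internal actor $A$ and each $B\in S$, it correctly records whether $A$ now holds $B$ and the present value of $A$'s account on $B$. A missing snapshot counts as holding nothing, and a missing account counts as $0$.

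**Lemma 6.** *Suppose $S$ is isolated and no release to a member of $S$ is undelivered. If $Q$ is current for $S$ and has an idle snapshot of each member, then $S$ is finalized in $Q$. Under the eager policy, the present snapshots of the members of $S$ form such a store.*

**Theorem 7 (Liveness).** *Suppose that releases to terminated actors are eventually delivered. The following hold for every choice of shares.*

1. *Under the eager policy, suppose each actor eventually takes a snapshot after each of its Idle and Release events. Then every terminated actor belongs to a set that is eventually finalized in the store of its own members' latest snapshots.*
2. *Under any policy, suppose each non-snapshot event of an actor is eventually followed by a snapshot of that actor that reaches the aggregator. Then every terminated actor is eventually reported.*

Part 1 is the liveness statement of [11]. Part 2 applies to the aggregator's whole store, while the rest of the system continues to run.

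### 6.2 Token Shares

When $T$ is known, the term $\log(1/\delta)$ need be paid only once per actor. Use the eager policy, take $G=\mathbb Z[X]$, and bounce whenever Section 4.4 permits it.

Each non-home account has a value $X^u-X^v$ and is stored as the pair $(u,v)$. An account with no entries is $(0,0)$. A transfer with serial number $\nu$ credited to the account $(u,v)$ has share $X^v-X^\nu$. The account becomes $(u,\nu)$, and an account opened by the debit is $(\nu,v)$. A transfer credited to a home account has share $1-X^\nu$.

If home accounts are stored as polynomials, we call the protocol *exact*. In the *fingerprinted* protocol, let $p$ be the least prime with $p\ge35T^3/\delta$. Each actor $B$ draws $r_B$ uniformly from $\mathbb F_p$, and stores $r_B$ and the value of its home account at $r_B$. The aggregator regards $B$ as balanced if $\Sigma_Q(B)$ vanishes at $r_B$ modulo $p$.

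**Theorem 8.** *Both protocols satisfy Lemma 6 and Theorem 7. The exact protocol never errs. On executions of size at most $T$, the fingerprinted protocol has error $\delta$, and an actor with $d$ acquaintances stores $O((d+1)\log T+\log(1/\delta))$ bits.*

### 6.3 Node Failures

Now place the actors on a fixed finite set of nodes, under the following conventions.

- Spawning is local, and only actors on $B$'s node send $B$'s address to external actors.
- A message between nodes must be *admitted* by the destination node before it is received. A release takes effect when admitted.
- An admitted message is never lost. Lose is performed by the sender's node.
- A node $N$ may *shun* a node $N'$. From then on it admits nothing from $N'$, reports no loss of earlier messages to $N'$, and treats new application messages to $N'$ as lost immediately.

For each peer $N'$ and target $B$, node $N$ keeps one *gateway sum* $g_{N,N'}(B)$. It adds the shares with target $B$ that it admits from $N'$. It subtracts the shares with target $B$ that were sent from $N$ to $N'$ and not lost. It also subtracts the values of releases to $B$ that it admits from $N'$. The sum is frozen once $N$ shuns $N'$.

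Suppose every node outside a set $F$ has shunned every node in $F$. The *surviving system* omits the actors on $F$, messages to them, and their unadmitted messages. The *$F$-aggregator* uses only snapshots that survivors took after their nodes shunned all of $F$. It adds $\sum_{N\notin F,\,N'\in F}g_{N,N'}(B)$ to $\Sigma_Q(B)$.

**Theorem 9 (Recovery).** *For each fixed $F$, the $F$-aggregator with random shares has error $\delta$, whether or not the nodes in $F$ have really crashed. Suppose also that each survivor supplies a snapshot after its node has shunned $F$, and that the hypotheses of Theorem 7(2) hold among survivors. Then every set isolated in the surviving system is eventually reported.*

## 7 Lower Bounds

We now consider arbitrary protocols. At each of its events, an actor may update its system-level state, attach any data to an application message or spawn, and send any control messages to any actors. These choices depend on its state, its held addresses, the event, the data received, and private or shared coins. Snapshots do not change the state, and reports are computed from the store and the coins.

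A protocol cannot block application events or create actors of its own. A control message can be delivered whenever its recipient is idle, so any messages the recipient postpones count as part of its state. We assume that control traffic eventually stops if no application events occur.

**Definition 10.** A protocol is *complete* if, with probability one, it reports all of $S$ whenever $S$ is isolated, no control message to $S$ is undelivered, and the store consists of the present snapshots of the members of $S$. It is *weakly complete* if this is required only when no actor outside $S$ has ever held a member of $S$. It is *frugal* if no control message is sent at an Idle or Snapshot event, or on sending or receiving an application message that carries no addresses.

Completeness is the locality property of the introduction. It abstracts the lemma from which [11] derives liveness. By Lemma 6, eager RA is complete and silent RA is weakly complete. Both are frugal.

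**Theorem 11.** *There is an absolute constant $C$ with the following property. Suppose a complete protocol has error $\delta\ge0$ on executions of size at most $T$. Suppose also that, in these executions, the state of an actor that never has an acquaintance fits in $s\ge1$ bits. Then*

$$s\ \ge\ \min\Big\{\sqrt{T/C},\ \tfrac1{60}\log(1/\delta)\Big\}.$$

*In particular, $s=\Omega(\sqrt T)$ if the protocol never errs.*

There is no restriction here on the number or length of control messages, or on the memory of other actors. Addresses have only $O(\log T)$ bits, so the theorem rules out any constant number of addresses and counters.

The proof splices together two executions that leave an actor in the same state. Control messages may describe their senders' entire causal pasts, so each sender's past must survive the splice. The two executions must also avoid using the same address for different actors. Lemma 14 in the Appendix supplies such a pair.

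**Theorem 12.** *Consider protocols with error $\delta\le1/2$ on executions of size at most $T$, and let $T/d$ exceed a sufficiently large constant.*

1. *A weakly complete, frugal protocol needs $\Omega(d\log(T/d))$ bits at some actor with $d$ acquaintances.*
2. *A weakly complete protocol without control messages needs $\Omega(d\log(T/d))$ bits at some actor that has had $d+1$ acquaintances and now has none.*
3. *A complete protocol sends at least $(1-\delta)d$ control messages in expectation under some scheduler that performs $d$ drops.*

Thus one control message per drop is optimal in the worst case, up to the factor $1-\delta$. The space of silent RA is optimal for $\delta\ge T^{-O(1)}$ and $2\le h\le T^{1-\varepsilon}$. Combining Theorems 8, 11 and 12(1) gives the bound announced in the abstract.

**Corollary 13.** *Fix $\varepsilon>0$. Let $T$ be large, $1\le d\le T^{1-\varepsilon}$, and $2^{-\sqrt T}\le\delta\le1/2$. Among complete, frugal protocols with error $\delta$ on executions of size at most $T$, the optimal worst-case state size of an actor with at most $d$ acquaintances is*

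$$\Theta\big(d\log T+\log(1/\delta)\big)\ \text{bits}.$$

## 8 Conclusion and Future Work

Reference accounting detects termination as locally as DRL. At polynomially small error, it needs only $O(1)$ words per actor and per held reference. Theorem 11 shows that no error-free protocol can match this.

Two quantitative questions remain open. For error-free complete protocols, the state of an actor without acquaintances lies between our bound of $\Omega(\sqrt T)$ bits and the $O(T\log T)$ bits of the exact protocol. We also do not know whether a non-frugal protocol with few control messages can improve the term $d\log T$.

There are practical limits as well. Probabilistic safety assumes that the application cannot read the bookkeeping data. An outdated snapshot of a former holder can delay detection in a store until it is refreshed. Gateway sums are an additional cost per node. We have not implemented the protocol.

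## A Appendix

### A.1 Basic Properties

**Proof of Lemma 1.** Let $S$ be isolated. No member has an application message to receive, so all remain idle. No busy actor holds a member, and In mentions only receptionists and external actors. Hence no new message mentions a member. So $S$ stays isolated, no entries are made on its members, and they are terminated.

Conversely, let $B$ be terminated. Let $S$ consist of the internal actors from which $B$ can be reached along held addresses, including $B$. If some $A\in S$ were busy, or could be made busy without dropping anything, messages relayed along its path would reach $B$. Each actor on the path first becomes idle if necessary.

A receptionist can be made busy by In. An actor mentioned in an undelivered message can also be made busy. If the addressee is internal, it receives the message and then sends to that actor. If the addressee is external, we use Out and then In. Hence $S$ is isolated. ∎

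### A.2 Cancellation Lemma

**Proof of Lemma 3.** Extend the execution by an arbitrary finite continuation from time $t$. New entries have weight $0$, so the members of $S$ remain settled. We use two observations.

**(a)** If $B\in S$ becomes a receptionist, an earlier entry on $B$ has weight $0$. Indeed, the message exposing $B$ contains a transfer with target $B$ that is never debited. Since $B$ is settled, its credit has weight $0$.

**(b)** If $B\in S$ receives an application message from an internal actor after its snapshot, that event makes an entry on $B$ of weight $0$. This entry is the debit to $B$'s home account.

We claim that every entry on a member of $S$ has positive weight. Otherwise, let $e$ be the earliest one of weight $0$, and let it be an entry on $B$. By (a), no member of $S$ is a receptionist before $e$.

The entry $e$ is not a debit, because its credit would be earlier and have the same weight. It is not the credit made at $B$'s spawn, which has weight $1$. So $e$ is a credit made in a Send by some actor $A$. We show that $A\in S$ and that $e$ follows $A$'s snapshot.

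If $A=B$, this is immediate from $w_1(e)=0$. If $A\neq B$, consider the last event before $e$ at which $A$ began to hold $B$. Since $B$ was not a receptionist, this was a spawn or the receipt of an internal message. It made a debit $e'$ in $A$'s account on $B$. Actor $A$ holds $B$ from $e'$ until $e$, so both entries lie in the same account, and $w_2(e')=w_2(e)=0$.

By the choice of $e$, we have $w_1(e')=1$, whereas $w_1(e)=0$. Thus $Q$ has a snapshot of $A$ taken between $e'$ and $e$. That snapshot holds $B$, so $A\in S$.

Now $A$ is idle in its snapshot and busy at $e$, so it received a message in between. The sender was internal, because $A$ was not a receptionist. By (b), there is an entry on $A$ of weight $0$ before $e$. This contradiction proves the claim.

By the claim, (a) and (b), no member of $S$ receives an application message after its idle snapshot. The continuation was arbitrary, so all members are terminated at $t$. ∎

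**Proof of Lemma 4.** An actor's stored snapshot only moves forward in time. For a fixed entry, $w_1$ is therefore $1$ on an interval of stores, and $w_2$ is nondecreasing. So the entry's weight changes at most three times. A transfer has at most two entries. ∎

### A.3 Termination Detection

**Proof of Theorem 5.** Fix a scheduler and any coins of its own. First run it against an *ideal* aggregator, which tests whether actors are settled instead of balanced. Weights do not depend on share values. The resulting sequence of events, and all its coefficients $c_\tau(Q)$, are therefore independent of the shares. By Lemma 3, the ideal aggregator never errs.

Call it an *accident* if some actor is balanced but not settled in some store of this run. If there is no accident, then by induction on time the real run coincides with the ideal run. It suffices to bound the probability of an accident.

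Charge an accident on $B$ to the transfer of largest serial number that has a nonzero coefficient in (1). Fix a transfer $\tau$ with target $B$ and serial number $\nu$. Fewer than $\nu$ transfers with target $B$ have serial number at most $\nu$. By Lemma 4, their vector of coefficients takes at most $6(\nu-1)+1\le6\nu$ values during the entire run.

For each such vector with $c_\tau\ne0$, condition on all other shares. At most one value of $z_\tau$ makes the corresponding sum vanish. Hence

$$\Pr[\text{some accident}]\le\sum_{\nu\ge1}6\nu\cdot\frac{\delta}{10\nu^3}=\frac{\pi^2}{10}\,\delta<\delta .$$

An execution of size $T$ has at most $T$ transfers, each with a share of magnitude $O(T^6/\delta)$. Every account or release value is a signed sum of at most $2T$ shares. This gives the size bound. ∎

**Proof of Lemma 6.** Every rule preserves the following identity for an internal actor $B$. The sum of all open accounts on $B$ and all undelivered releases to $B$ equals the sum of the shares with target $B$ that have been credited but not debited.

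Such a share is either in an undelivered message mentioning $B$, or has left by Out and made $B$ a receptionist. For $B\in S$ there are no such shares, and there are no undelivered releases. Since $Q$ is current, $\Sigma_Q(B)=0$. Any snapshot in $Q$ that holds $B$ belongs to a present holder, who is in $S$. So $S$ is finalized.

Under the eager policy only holders have open accounts, so no actor outside $S$ has one on a member. This gives the last assertion. ∎

**Proof of Theorem 7.** By Lemma 1, a terminated actor lies in a set $S$ that stays isolated and receives no new entries. Only finitely many accounts on members of $S$ ever exist, and each is closed at most once. So there is a time after which these accounts never change and no release to $S$ is undelivered.

In part 1, each member eventually takes a snapshot after its last Idle or Release event. This snapshot records its final state, and Lemma 6 applies.

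In part 2, finitely many actors have ever had an account on a member of $S$. For each of them, the aggregator eventually has a snapshot later than its last change to those accounts or to its held members of $S$. For members of $S$, the stored snapshot is eventually also later than their last Idle event. The store is then current for $S$, and Lemma 6 applies. ∎

**Proof of Theorem 8.** Lemma 6 and Theorem 7 hold over any group, and the zero polynomial vanishes at every point. So they hold for both protocols.

Suppose $B$ is not settled. Let $\tau$ be the most recently created transfer with target $B$ and $c_\tau\ne0$, and let $\nu$ be its serial number. The monomial $X^\nu$ occurs in no earlier share. Its coefficient in (1) is therefore $-c_\tau\in\{\pm1,\pm2\}$. Thus $\Sigma_Q(B)$ is nonzero both in $\mathbb Z[X]$ and in $\mathbb F_p[X]$. Lemma 3 now shows that the exact protocol never errs.

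For the fingerprinted protocol, use the ideal run from the proof of Theorem 5. It is independent of the points $r_B$. If $k\geq1$ transfers have target $B$, Lemma 4 gives at most $6k+1\le7k$ different polynomials $\Sigma_Q(B)$. So there are at most $7T$ pairs consisting of an actor and a nonzero polynomial. Each polynomial has degree at most $5T^2$, and hence at most that many roots. An accident has probability at most $35T^3/p\le\delta$.

An actor stores $d$ pairs of exponents, a transfer counter and two elements of $\mathbb F_p$. By Bertrand's postulate, $\log p=O(\log(T/\delta))$. ∎

**Proof of Theorem 9.** Consider targets on surviving nodes. Entries made on surviving nodes keep their weights. Assign the other weights as follows.

- A credit made on $F$ has weight $1$ if a surviving node admitted its message, and weight $0$ otherwise.
- A transfer sent from a survivor to $F$ and not lost has debit weight $1$, whether or not it was received.
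- All other debits made on $F$ have weight $0$.

An admitted release from $F$ appears in its target's snapshot and is cancelled by a gateway sum. The remaining gateway terms give exactly the weights above. So (1) holds for the corrected sum of each $B\in Q$.

Repeat the proof of Lemma 3, considering only entries made on surviving nodes. Three steps need checking.

1. In (a), the exposing credit is made on $B$'s own node, which survives.
2. A surviving debit of weight $0$ has a credit of weight $0$. That credit cannot have been made on $F$, since its message would then have been admitted, giving it weight $1$.
3. The debit $e'$ is made by the same surviving actor as $e$.

The rest of that proof is unchanged. The new weights are constant along the stores of the $F$-aggregator, so Lemma 4 and the accident bound of Theorem 5 also apply. This proves the error bound.

For liveness, let $S$ be isolated in the surviving system. As in Theorem 7, all surviving releases to $S$ are eventually delivered, and the store becomes current for $S$ among survivors. The corrected sum for $B\in S$ then counts every surviving entry on $B$ once, together with the entries given weight $1$ above.

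No undelivered message of the surviving system mentions $B$. So each transfer credited by a survivor has been debited on a surviving node, or was sent to $F$ and not lost. Each transfer admitted from $F$ has also been debited. All shares cancel, and $S$ is finalized. ∎

### A.4 Lower Bounds

Fix an integer $s\ge1$, and put $n=10s$, $D=120s$ and $\mathcal X=\{0,1\}^D\times\{0,1\}^D$. For $x=(a,u)$ and $x'=(a',u')$, write $x\prec x'$ if there is a position $i$ such that:

- $a$ and $a'$ agree in positions $\le i$ and differ in every position $>i$;
- $u$ and $u'$ agree in positions $<i$, with $u_i=0$ and $u'_i=1$.

A pair $(\mathbf x,\mathbf x')\in\mathcal X^n\times\mathcal X^n$ is *spliceable* if $\mathbf x\ne\mathbf x'$ and, for every $j$, either $x_j=x'_j$ or $x_j\prec x'_j$.

A *machine* has at most $2^s$ states, an initial state $q_0$, and transition functions $f_1,\dots,f_n$. On input $\mathbf x$ it computes $q_j=f_j(q_{j-1},x_j)$ and outputs $q_n$.

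**Lemma 14.** *There is a distribution on pairs $(\mathbf x,\mathbf x')$, depending only on $s$, with the following property. For every machine, with probability at least $2^{-60s}$, the pair is spliceable and its two inputs give the same output.*

**Proof.** *The distribution.* Independently for each layer $j$, choose a uniform position $i_j\in\{1,\dots,D\}$ and a uniform $x_j^0=(a,u)\in\mathcal X$. Obtain $x_j^1$ by flipping all bits of $a$ after position $i_j$, and replacing the *tail* $u_{i_j}\cdots u_D$ by fresh uniform bits. Each of $x_j^0,x_j^1$ is uniform and independent of $i_j$.

Call all these choices $\omega$. For $b\in\{0,1\}^n$, let $\mathbf x^b=(x_j^{b_j})_j$. The distribution draws $\omega$ and independent uniform $b,b'$, and returns $(\mathbf x^b,\mathbf x^{b'})$.

*Most positions are good.* Let $f$ be a function on $\mathcal X$ with at most $2^s$ values, and let $x=(a,u)$. Consider the tails $v$ with $f(a,u_{<i}v)=f(x)$. Call $i$ *good* for $(f,x)$ if at least a quarter of these tails begin with $0$ and at least a quarter begin with $1$. Otherwise call it *bad*. For fixed $f$, this depends only on $i$, $a$, $u_{<i}$ and $f(x)$.

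Write $H$ for Shannon entropy and $H_2$ for the binary entropy function. For uniform $x$, the chain rule and $H_2(1/4)<5/6$ give

$$D-s\le H(u\mid a,f(x))=\sum_i H(u_i\mid a,u_{<i},f(x))\le D-\frac16\sum_i\Pr[i\text{ is bad}].$$

So an independent uniform position is bad with probability at most $6s/D=1/20$.

*A collision.* Fix a machine, and let $q_j^b$ be its states on input $\mathbf x^b$. Call layer $j$ bad for $b$ if $i_j$ is bad for $(f_j(q^b_{j-1},\cdot),x_j^{b_j})$. For fixed $b$, the state $q^b_{j-1}$ depends only on earlier layers. Thus layer $j$ is bad with probability at most $1/20$.

The *signature* of $b$ consists of $q_n^b$ and a word of length $n$. The $j$-th letter is $b_j$ if layer $j$ is bad for $b$, and $*$ otherwise. For random $\omega$ and $b$, the signature has entropy at most

$$s+n\big(H_2(1/20)+1/20\big)<s+0.4n=n/2.$$

If the signature is injective in $b$ for a given $\omega$, its entropy conditional on that $\omega$ is $n$. So it is injective with probability at most $1/2$ over $\omega$.

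Let $\mathcal C$ be the event that $b\ne b'$ and their signatures agree. A non-injective map has at least two ordered colliding pairs, so $\Pr[\mathcal C]\ge4^{-n}$.

*Orienting the collision.* Let $J=\{j:b_j\ne b'_j\}$. On $\mathcal C$, the set $J$ is nonempty. Every layer in $J$ is good for both $b$ and $b'$, since otherwise their signatures would differ at that letter.

Condition on $b$, $b'$, both sequences of machine states, and all of $\omega$ except the two tails in each layer of $J$. This information determines whether $\mathcal C$ holds. Each of the remaining $2|J|$ tails is constrained only to realize one specified transition in one run. The tails are therefore conditionally independent, and each is uniform among those realizing its transition.

On $\mathcal C$, each tail has any prescribed first bit with conditional probability at least $1/4$. So with conditional probability at least $16^{-n}$, for every $j\in J$ the tail used by $b$ begins with $0$ and the tail used by $b'$ begins with $1$. The pair is then spliceable and the outputs agree. The total probability is at least $4^{-n}16^{-n}=2^{-60s}$. ∎

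**Proof of Theorem 11.** Use $n$, $D$ and $\mathcal X$ as above.

*The executions.* For $\mathbf x\in\mathcal X^n$, define $E(\mathbf x)$ as follows. Actor $A_0$ spawns $B$, which becomes idle. It then spawns $n$ *heads*, sends $B$'s address to each, and drops $B$. Every other spawned actor first becomes idle and then receives $B$'s address from its parent.

Head $j$ grows a tree determined by $x_j=(a,u)$. The head is the *spine actor* at level $0$. For $\ell=1,\dots,D$, the spine actor at level $\ell-1$ spawns a left child at address $(j,\ell,a_\ell,0)$ and a right child at address $(j,\ell,a_\ell,1)$. It sends each of them $B$'s address and drops $B$. The left child is the next spine actor if $u_\ell=0$, and the right child otherwise. Children off the spine, and the spine actor at level $D$, just drop $B$.

All these actors, and $A_0$, then remain busy. None receives a control message. Call an actor *early* if it is a left child off the spine. Call the other actors, except $B$, *late*.

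Control messages are now delivered to $B$ in $n+1$ blocks. Block $j\le n$ contains those sent by the early actors of tree $j$. The last block contains those sent by late actors. Within a block, order messages by sender address and then by sending order. Before the first block and after each delivery, exhaust the control messages that $B$ sends to itself, in sending order. Finally, $B$ takes a snapshot, which forms the whole store.

The set $\{B\}$ is isolated and has no undelivered control message. By completeness, $B$ is reported.

*The machine.* Give each actor other than $B$ an independent random tape indexed by its address. Give $B$ independent tapes for its initial steps and for each block. In every execution considered here, this yields the correct distribution of coins. Fix these tapes, the shared coins and the aggregator's coins.

An actor in a tree receives information only from its parent. So block $j$ depends only on $x_j$, and the states of $B$ during the first $n$ blocks define a machine with at most $2^s$ states.

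*The splice.* For a spliceable pair, define $E(\mathbf x,\mathbf x')$ as follows. If $x_j=x'_j$, grow their common tree. If $x_j\prec x'_j$ at position $i$, the two trees agree through the creation of the children at level $i$. Let the left child at that level continue as in $x_j$, and the right child as in $x'_j$. Their descendants have disjoint addresses, because $a_\ell\ne a'_\ell$ for $\ell>i$.

Call this left child a *fork actor*. Each fork actor omits its final Drop, so it stays busy and holds $B$. There is at least one fork actor, so $B$ is not terminated.

A fork actor is late in $E(\mathbf x)$ and early in $E(\mathbf x')$. Its omitted Drop comes after all its application sends, so the omission does not affect its descendants. Consequently, every early actor of $E(\mathbf x)$ and every late actor of $E(\mathbf x')$ occurs in the splice with its original history. These two sets of actors are disjoint.

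Deliver to $B$ the first $n$ blocks of $E(\mathbf x)$, followed by the last block of $E(\mathbf x')$. Treat its messages to itself as before, delay all other control messages, and take its snapshot. If the machine has equal outputs on $\mathbf x$ and $\mathbf x'$, this snapshot equals the one in $E(\mathbf x')$. Then $B$ is wrongly reported.

*The bound.* Lemma 14 applies to every fixing of the coins, and its distribution does not depend on them. By averaging, some fixed spliceable pair causes an error with probability at least $2^{-60s}$. Its scheduler needs to see only the senders, recipients and order of messages.

The address tuples can be numbered by $O(nD)$ integers. All the executions therefore have size at most $Cs^2$, for an absolute constant $C$. Hence either $Cs^2>T$ or $\delta\ge2^{-60s}$. ∎

**Proof of Theorem 12.** *Part 1.* Actor $A_0$ drops its external acquaintance, spawns $B_1,\dots,B_d$, and sends itself a message. All actors become idle, and control traffic is exhausted in a fixed order. Then $A_0$ receives its message.

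For $\mathbf k\in\{1,\dots,K\}^d$, actor $A_0$ now sends $k_1$ messages to $B_1$, then $k_2$ messages to $B_2$, and so on. None carries an address. It becomes idle, and its snapshot enters the store. Next, for $i=1,\dots,d$ in turn, $B_i$ receives its messages in order. After each one it becomes idle and updates its snapshot in the store. By frugality, these steps generate no control messages.

When $B_i$ has finished all $k_i$ messages, weak completeness applies to $\{A_0,B_1,\dots,B_i\}$, so $B_i$ is reported. An earlier report of $B_i$ would be an error. By averaging, some fixing of the coins gives an error-free run for at least half of the vectors $\mathbf k$.

With these coins, each such $\mathbf k$ can be recovered from $A_0$'s snapshot. Suppose $k_1,\dots,k_{i-1}$ are known. The data on the first $y$ messages to $B_i$ depend only on these values, on $y$, and on the coins. We can therefore simulate the snapshots of $B_1,\dots,B_i$ for $y=1,2,\dots$, and add the given snapshot of $A_0$. The first $y$ for which $B_i$ is reported is $k_i$.

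So $A_0$ has at least $K^d/2$ possible states. The executions have size $O(dK)$, and taking $K=\Theta(T/d)$ proves the bound.

*Part 2.* Use the same executions, but let $A_0$ drop every $B_i$ before its final Idle event. There are no control messages, so the argument is unchanged.

*Part 3.* Let $A_0$ spawn $B_1,\dots,B_d$, which become idle, and then drop them all. Exhaust the control messages to the $B_i$. By completeness, $B_i$ is reported from the store containing only its own snapshot.

If $B_i$ received no control message, this is also its snapshot in the execution with the same coins, no drops and no deliveries. There the report is an error, because busy $A_0$ still holds $B_i$. So each $B_i$ receives a control message with probability at least $1-\delta$. Summing over $i$ proves the claim. ∎
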